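\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EN}{E_{\mathcal N}}

\begin{document}

\title{Entanglement properties of free bosons at zero and finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, the distillable entanglement, the entanglement cost, the entanglement of formation and the logarithmic negativity of a fixed number of free bosons in thermal equilibrium on a periodic lattice, in any dimension and for any bipartition of the sites. All of them equal $\frac12\ln(1+\nu\Lambda)$, where $\nu$ is the filling and $\Lambda$ is the effective volume of a layer around the cut, one thermal wavelength thick. At zero temperature this is the known logarithm of the volume. At any fixed positive temperature, with or without a condensate, it is half the logarithm of the area of the cut. For two regions embedded in a larger condensate we also obtain asymptotically exact expressions for the ground-state negativity and entanglement cost.
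\end{abstract}

\maketitle

\section{Introduction}

In the ground state of $N$ non-interacting bosons, a region carrying a weight $P$ of the condensate wavefunction has entanglement entropy $\frac12\ln[2\pi eNP(1-P)]$ for large $N$ \cite{klich,ding,dellanna}. Dell'Anna \cite{dellanna} derived this law from a multinomial reduced density matrix, together with the mutual information of two finite regions, and found that their negativity vanishes in the thermodynamic limit.

Much less is known about the amount of entanglement once the state is mixed. Simon \cite{simon} proved that any two regions of a finite condensate are entangled, and left open the effect of temperature. The same reduced state describes identical quasiparticles in field theory, where its negativity was obtained for $N\le3$ \cite{castro}. For the thermal Bose gas there are entanglement witnesses and extraction schemes \cite{heaney}. More generally, Gibbs states with a fixed charge are generically entangled at every finite temperature \cite{garratt,negari}, and their number entanglement has been studied in one dimension \cite{ma}. A distillable entanglement which diverges with the size has been found for non-Abelian symmetries \cite{mohar,zeng,mo}, whereas in ordered phases with an Abelian symmetry it has been described as independent of the size \cite{mo}.

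We show that the logarithmic law of the ground state is the zero-temperature limit of a law valid at every temperature, Eq.~(\ref{main}), which we prove by matching lower and upper bounds. It implies that fixing the particle number is enough to make the distillable entanglement of the ideal gas diverge with the area of the cut, both above and below the condensation temperature.

We then return to the two regions of Ref.~\cite{dellanna}. For macroscopic regions we calculate the large-$N$ negativity, Eq.~(\ref{neg}), and entanglement cost, Eq.~(\ref{cost}), neither of which vanishes. For finite regions we calculate the leading nonzero term of the negativity, Eq.~(\ref{negsmall}).

\section{Model and thermal state}

We consider $N\ge1$ bosons on a $d$-torus with $V=L^d$ sites, $L\ge3$, and filling $\nu=N/V$. In units of the nearest-neighbor hopping amplitude, and up to a multiple of $N$,
\be
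H=\sum_{ij}h_{ij}b_i^\dagger b_j=\sum_k\epsilon_k\hat n_k,\qquad \epsilon_k=2\sum_{\mu=1}^d(1-\cos k_\mu).
\ee
The matrix $K_s=e^{-sh}$ has non-negative entries $K_s(i-j)$ and unit row sums. Writing $K=K_\beta$, the canonical state is
\be
\hat\rho=K^{\otimes N}/Z_N
\ee
on the symmetric subspace. We include $\beta=\infty$, where $K(x)=1/V$ and $\hat\rho$ is the ground state. The intermediate estimates below hold there as limits.

We fix any $\delta>0$ and assume
\be
\label{cond}
\beta\ge\delta,\qquad N\ge\delta\,\Tr K .
\ee
Since $\Tr K\le V$, every fixed finite temperature and positive filling is covered. At $\beta=\infty$ one has $\Tr K=1$, so every $N$ is covered. The letters $c$ and $C$ denote positive constants, not always the same. In the thermal problem they depend only on $d$ and $\delta$.

Let $A$ be any set of $V_A$ sites, $B$ its complement, and $\chi_A,\chi_B$ the corresponding one-particle projectors. The geometry will enter only through
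\be
\label{Lambda}
\Lambda=\sum_{i\in A,\,j\in B}K(i-j)=V\sum_k|\tilde\chi_k|^2\big(1-e^{-\beta\epsilon_k}\big),\qquad \tilde\chi_k=\frac1V\sum_{j\in A}e^{-ik\cdot j},
\ee
which is non-decreasing in $\beta$. We take $A$ and $B$ non-empty, so that $\Lambda>0$.

\section{Density matrix}

The diagonal elements of $\hat\rho$ in the coherent states $|\alpha\rangle$, $\alpha\in\mathbb C^V$, form the probability density
\be
\label{Q}
Q_N(\alpha)=\frac{\langle\alpha|\hat\rho|\alpha\rangle}{\pi^V}=\frac{e^{-|\alpha|^2}(\alpha^\dagger K\alpha)^N}{\pi^V N!\,Z_N}.
\ee
The number $\hat N_A$ of particles in $A$ generates the rotation $\alpha_\theta=(e^{i\theta}\chi_A+\chi_B)\alpha$, under which
\be
\label{orbit}
\alpha_\theta^\dagger K\alpha_\theta=u_0\big[1+\lambda\cos(\theta-\arg u)\big],
\ee
where
\be
u=\alpha^\dagger\chi_AK\chi_B\,\alpha,\qquad u_0=\alpha^\dagger(\chi_AK\chi_A+\chi_BK\chi_B)\alpha,\qquad \lambda=2|u|/u_0 .
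\ee
Positivity of $K$ gives $\lambda\le1$.

Averages over $Q_N$ are antinormally ordered correlation functions, $\E\,\alpha_i^*\alpha_j=\delta_{ij}+G(i-j)$ with $G(i-j)=\langle b_i^\dagger b_j\rangle$. Using $K\le1$ and Eq.~(\ref{cond}) we get
\be
\label{u0}
\E\,u_0\le\Tr K+N\le CN .
\ee
For the term which connects the two blocks we prove in the Appendix that
\be
\label{Eu}
\E\,u=\sum_{i\in A,\,j\in B}K(i-j)\,G(i-j)\ge c\,\nu\Lambda
\ee
and
\be
\label{Elog}
\E\ln|u|\ge\ln(\E\,u)-C .
\ee
Equation~(\ref{Elog}) does not require the fluctuations of $u$ to be small. This is why all dimensions and all phases can be treated together.

\section{Entanglement measures}

We consider the distillable entanglement $E_D$, the entanglement cost $E_C$, the entanglement of formation $E_F$ and the logarithmic negativity $\EN=\ln\|\hat\rho^\Gamma\|_1$, where $\Gamma$ is the partial transposition. We use natural logarithms and the standard definitions, in which local operations need not conserve the particle number. These measures satisfy \cite{horodecki,vidal}
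\be
\label{order}
0\le E_D\le E_C\le E_F,\qquad E_D\le\EN ,
\ee
and the first three reduce to the entanglement entropy for a pure state. It is therefore enough to bound $E_D$ from below, and $E_F$ and $\EN$ from above.

\subsection{Distillable entanglement}

We use the hashing inequality \cite{devetak}, $E_D(\tau)\ge S(\tau_B)-S(\tau)$, valid for any finite-dimensional bipartite state $\tau$. We apply it after local measurements, as is done for private states in Ref.~\cite{ferrara}.

The party holding $A$ copies $\hat N_A$ coherently into a register, and the party holding $B$ does the same with $N-\hat N_B$. Since $N$ is fixed the two registers agree. Both parties then measure all their sites in the coherent-state basis and announce the outcomes $\alpha$. If $\Pi_n$ projects on $\hat N_A=n$, the registers are left in the state
\be
\tau_\alpha=\frac{1}{\pi^V\bar Q(\alpha)}\sum_{n,m=0}^N\langle\alpha|\Pi_n\hat\rho\,\Pi_m|\alpha\rangle\,|nn\rangle\langle mm|,
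\qquad
\bar Q(\alpha)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,Q_N(\alpha_\theta),
\ee
where $\bar Q$ is the density of the outcomes. For a state of this form the hashing rate equals the relative entropy $D(\tau_\alpha\|\tau_\alpha^{\rm diag})$ with respect to its diagonal part. Hence
\be
E_D\ge\int d^{2V}\!\alpha\;\bar Q(\alpha)\,D(\tau_\alpha\|\tau^{\rm diag}_\alpha).
\ee
The continuous outcomes can be binned with arbitrarily small loss, because the registers are finite-dimensional.

A relative entropy cannot increase under a measurement. We choose the measurement with elements $|\theta\rangle\langle\theta|\,d\theta/2\pi$, where $|\theta\rangle=\sum_ne^{in\theta}|nn\rangle$. It maps $\tau_\alpha^{\rm diag}$ to the uniform distribution. It maps $\tau_\alpha$ to $Q_N(\alpha_\theta)/\bar Q(\alpha)$, which by Eq.~(\ref{orbit}) is proportional to $[1+\lambda\cos(\theta-\arg u)]^N$. For large $N\lambda$ this is a peak of width $(N\lambda)^{-1/2}$, and for all $\lambda$ we find (see the Appendix)
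\be
\label{phase}
D(\tau_\alpha\|\tau^{\rm diag}_\alpha)\ge\tfrac12\ln(N\lambda)-C .
\ee
Since $\lambda$ is invariant under $\alpha\to\alpha_\theta$, we may average it over $Q_N$ instead of $\bar Q$. Jensen's inequality and Eqs.~(\ref{u0})--(\ref{Elog}) give
\[
E_D\ge\tfrac12\big[\ln N+\E\ln|u|-\ln\E\,u_0\big]-C\ge\tfrac12\ln(\nu\Lambda)-C .
\]
Together with $E_D\ge0$, this implies
\be
\label{lower}
E_D\ge\tfrac12\ln(1+\nu\Lambda)-C .
\ee

\subsection{Entanglement of formation and negativity}

Suppose that $\hat\rho$ is a sum, or an integral, of unnormalized pure states $|\Psi\rangle\langle\Psi|$ with reduced states $\tau_\Psi$ on $A$, and define
\be
\Xi=\sum_\Psi\big(\Tr\sqrt{\tau_\Psi}\big)^2 .
\ee
Each term is the trace norm of $|\Psi\rangle\langle\Psi|^\Gamma$, so $\EN\le\ln\Xi$. The von Neumann entropy is at most the R\'enyi entropy of order $1/2$ and the logarithm is concave, so $E_F\le\ln\Xi$ as well.

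We construct a decomposition in which $\hat N_A$ fluctuates, within a typical term, only by an amount of order
\[
\sigma=\sqrt{1+\nu\Lambda}.
\]
Take a fixed smooth real function $g_0$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Let $g(n)\propto g_0(n/\sigma)$, $n\in\mathbb Z$, be normalized to $\sum_ng(n)^2=1$, and write $g(n)=\int\frac{d\theta}{2\pi}\tilde g(\theta)e^{in\theta}$. The third finite difference of $g$ is $O(\sigma^{-7/2})$ on $O(\sigma)$ integers and zero elsewhere. Therefore
\be
\label{g}
\sum_nn^2g(n)^2\le\sigma^2,\qquad\int\frac{d\theta}{2\pi}\,|\tilde g(\theta)|^2\,|1-e^{i\theta}|^6\le C\sigma^{-6}.
\ee
With $R=K_{\beta/2}$ we define, for $m\in\mathbb Z$ and $\phi\in\mathbb C^V$,
\be
\label{Psi}
\Psi_{m,\phi}=\frac{1}{\sqrt{N!}}\,\hat\rho^{1/2}g(\hat N_A-m)\,\phi^{\otimes N}
=\frac1{\sqrt{N!Z_N}}\int\frac{d\theta}{2\pi}\,\tilde g(\theta)\,e^{-im\theta}\,(R\phi_\theta)^{\otimes N}.
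\ee
We take $\sum_\Psi=\sum_m\int d^{2V}\!\phi\,e^{-|\phi|^2}/\pi^V$. With this Gaussian measure the vectors $\phi^{\otimes N}/\sqrt{N!}$ resolve the identity on the symmetric subspace, so $\sum_\Psi|\Psi\rangle\langle\Psi|=\hat\rho$.

The advantage of Eq.~(\ref{Psi}) comes from the identity
\be
\label{two}
\chi_AR\phi_\theta=e^{i\theta}\chi_AR\phi+(1-e^{i\theta})\,T\phi,\qquad T=\chi_AR\chi_B .
\ee
It shows that, however large $A$ is, the particles of $\Psi_{m,\phi}$ in $A$ occupy at most two orbitals. Let $\hat n_\perp$ count the particles in $A$ which are not in the orbital $\chi_AR\phi$. The eigenvalues of $\hat N_A$ and $\hat n_\perp$ label a basis of the Fock space of these orbitals. On this space we introduce
\be
F=1+\frac{(\hat N_A-m)^2}{\sigma^2}+\hat n_\perp^{(3)},\qquad n^{(3)}\equiv n(n-1)(n-2).
\ee
Comparing the sum over $\hat N_A$ with an integral, we get
\[
\Tr F^{-1}\le\sum_{n\ge0}\left[\frac1{1+n^{(3)}}+\frac{\pi\sigma}{\sqrt{1+n^{(3)}}}\right]\le C\sigma .
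\]
The Cauchy-Schwarz inequality $(\Tr\sqrt\tau)^2\le\Tr(\tau F)\,\Tr F^{-1}$ then gives
\be
\label{Xi}
\Xi\le C\sigma\sum_\Psi\langle\Psi|F|\Psi\rangle .
\ee

It remains to show that the last sum is bounded. The first term of $F$ contributes one. For the second we use the estimate, proved in the Appendix,
\be
\label{skew}
\big\|[\hat N_A,\hat\rho^{1/2}]\big\|_2^2\le4\nu\Lambda ,
\ee
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Commuting $\hat N_A$ through $\hat\rho^{1/2}$ we obtain
\be
\sum_\Psi\langle\Psi|(\hat N_A-m)^2|\Psi\rangle=\sum_m\big\|(\hat N_A-m)\hat\rho^{1/2}g(\hat N_A-m)\big\|_2^2\le8\nu\Lambda+2\sum_nn^2g(n)^2\le10\sigma^2 .
\ee
The third term vanishes for $N<3$. For $N\ge3$, the sum over $m$ removes the interference between different angles in Eq.~(\ref{Psi}). By Eq.~(\ref{two}), the expectation of $\hat n_\perp^{(3)}$ in $(R\phi_\theta)^{\otimes N}$ is at most $N^{(3)}|1-e^{i\theta}|^6|T\phi|^6|R\phi_\theta|^{2N-6}$. Both $T\phi$ and the Gaussian measure are invariant under $\phi\to\phi_\theta$, so Eqs.~(\ref{Q}) and (\ref{g}) give
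\be
\sum_\Psi\langle\Psi|\hat n_\perp^{(3)}|\Psi\rangle\le\frac{C}{\sigma^6}\,\frac{Z_{N-3}}{Z_N}\int d^{2V}\!\phi\;Q_{N-3}(\phi)\,|T\phi|^6 .
\ee
Here $Z_{N-3}\le Z_N$, because adding particles at $k=0$ costs no energy. In the Appendix we show that
\be
\label{six}
\int d^{2V}\!\phi\;Q_{N-3}(\phi)\,|T\phi|^6\le C(\nu\Lambda)^3 .
\ee
All three terms in Eq.~(\ref{Xi}) are thus bounded, so $\Xi\le C\sigma$ and
\be
\label{upper}
\max(E_F,\EN)\le\tfrac12\ln(1+\nu\Lambda)+C .
\ee

\subsection{From the volume to the area}

Equations (\ref{order}), (\ref{lower}) and (\ref{upper}) prove our main result. \emph{There is a constant $C(d,\delta)$ such that, for all $L$, $N$ and $\beta\le\infty$ satisfying Eq.~(\ref{cond}) and for every set of sites $A$,}
\be
\label{main}
\Big|E-\tfrac12\ln(1+\nu\Lambda)\Big|\le C(d,\delta),\qquad E=E_D,\;E_C,\;E_F,\;\EN .
\ee
The same holds for any measure lying between $E_D$ and $E_F$, such as the relative entropy of entanglement, the squashed entanglement and the distillable key \cite{horodecki}.

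At zero temperature $\nu\Lambda=NP(1-P)$ with $P=V_A/V$, and we recover the logarithmic law of Refs.~\cite{klich,ding,dellanna}.

At positive temperature the shape of $A$ matters. The number of bonds joining $A$ to $B$ is $|\partial A|=V\sum_k|\tilde\chi_k|^2\epsilon_k$. Since $0\le\epsilon_k\le4d$, Eq.~(\ref{Lambda}) gives $(1-e^{-4d\beta})|\partial A|/4d\le\Lambda\le\beta|\partial A|$. At fixed $\beta<\infty$ and fixed $\nu$, therefore,
\be
\label{area}
E=\tfrac12\ln|\partial A|+O(1).
\ee
For half of the torus this is $\frac{d-1}{2}\ln L+O(1)$, in the normal phase, at the critical point and in the condensed phase alike. The divergence is due to the constraint on $N$: the grand canonical state is a Gaussian mixture of coherent states, hence separable.

Since Eq.~(\ref{main}) is uniform in $\beta$, it also describes the crossover. For a cube of side $\ell\le L/2$, $\Lambda$ is within constant factors of $\ell^{d-1}\min(\ell,\sqrt\beta)$ (see the Appendix), so that
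\be
\label{cube}
E=\tfrac12\ln\!\big[1+\nu\,\ell^{d-1}\min(\ell,\sqrt\beta)\big]+O(1).
\ee
For instance, the entanglement of a long interval of a chain at fixed filling saturates at $\frac14\ln\beta+O(1)$.

\section{Two regions in the ground state}

We now put all the particles in an arbitrary normalized orbital $\xi$, homogeneous or not. We split $A$ into $A_1$ and $A_2$ and trace out $B$. In this section the entanglement measures refer to $A_1$ and $A_2$. Let $p$, $q$ and $r$ be the sums of $|\xi_i|^2$ over $A_1$, $A_2$ and $B$, and $P=p+q=1-r$.

\subsection{Reduced density matrix}

In each region only the restriction of $\xi$ is occupied. Calling $a$ and $b$ the numbers of particles in $A_1$ and $A_2$, the reduced density matrix is \cite{simon,dellanna}
\be
\langle a,b|\hat\rho_A|a',b'\rangle=\delta_{a+b,a'+b'}\,\frac{N!\,r^{N-a-b}}{(N-a-b)!}\sqrt{\frac{p^{a+a'}q^{b+b'}}{a!\,b!\,a'!\,b'!}} .
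\ee
Its partial transpose splits into blocks $M_\Delta$ with fixed $\Delta=a-b$. Let ${\cal P}_\mu(n)=e^{-\mu}\mu^n/n!$, set to zero for $n<0$. For every $\Omega>0$ we can write
\be
\label{block}
M_\Delta(b,b')=\frac{\sqrt{w_bw_{b'}}}{{\cal P}_\Omega(N)}\,{\cal P}_{\Omega r}(N-\Delta-b-b'),\qquad w_b={\cal P}_{\Omega p}(b+\Delta)\,{\cal P}_{\Omega q}(b).
\ee
The parameter $\Omega$ cancels, so it can be chosen differently in each block. We call $W_\Delta=\sum_bw_b$, which is the distribution of the difference of two independent Poisson variables.

\subsection{Negativity}

Inserting ${\cal P}_\mu(n)=\int\frac{d\theta}{2\pi}e^{\mu(e^{i\theta}-1)-in\theta}$ in Eq.~(\ref{block}) expresses $M_\Delta$ as an integral of rank-one matrices. The triangle inequality gives
\be
\label{blockup}
\|M_\Delta\|_1\le\frac{W_\Delta}{{\cal P}_\Omega(N)}\,f(\Omega r),\qquad f(\mu)=e^{-\mu}I_0(\mu),
\ee
where $I_0$ is a modified Bessel function. The function $f$ is positive and continuous, and $f(\mu)\simeq(2\pi\mu)^{-1/2}$ for large $\mu$. Here and below $\simeq$ means that the ratio tends to one.

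\paragraph{Macroscopic regions.}
Let $N\to\infty$ with $p$ and $q$ bounded away from zero and $r\ge0$ arbitrary. Passing to subsequences, we may assume that $p$ and $q$ converge and that $Nr\to\mu\in[0,\infty]$. Set $v=P-(p-q)^2\ge4pq$ and $\Delta=N(p-q)+x\sqrt N$.

Fix $X>0$. For $|x|>X$ we choose $\Omega=N$. By Eq.~(\ref{blockup}) and Chebyshev's inequality, these blocks contribute at most $C\sqrt Nf(Nr)/X^2$ in total.

For $|x|\le X$ we choose $\Omega=N+y\sqrt N$ with $y=-(p-q)x/v$. Then $f(\Omega r)\simeq f(Nr)$, and the local central limit theorem gives, uniformly in $x$,
\be
\label{ratio}
\frac{W_\Delta}{{\cal P}_\Omega(N)}\simeq\frac1{\sqrt P}\exp\Big[\frac{y^2}2-\frac{(x-(p-q)y)^2}{2P}\Big]=\frac{e^{-x^2/2v}}{\sqrt P}.
\ee
Let us show that this choice saturates Eq.~(\ref{blockup}). By the same theorem $w_b/W_\Delta$ is asymptotically Gaussian, with variance $Npq/P$ and center $b_0=\Omega q-qx\sqrt N/v$. Our value of $y$ makes $\Delta+2b_0=N-\Omega r$. Therefore the overlap of this distribution with its reflection,
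\[
O_n=\frac1{W_\Delta}\sum_b\sqrt{w_b\,w_{N-\Delta-n-b}}\le1,
\]
tends to one whenever $n-\Omega r$ stays bounded. If a real sequence $\gamma_n$ has a Fourier series of modulus one, the matrix $U(b,b')=\gamma_{N-\Delta-b-b'}$ has operator norm at most one. Thus
\be
\|M_\Delta\|_1\ge\Tr(M_\Delta U)=\frac{W_\Delta}{{\cal P}_\Omega(N)}\sum_n\gamma_n\,{\cal P}_{\Omega r}(n)\,O_n .
\ee
For $\mu=\infty$ we take $\gamma_n=\delta_{n,\lfloor\Omega r\rfloor}$, and the last sum is $\simeq(2\pi Nr)^{-1/2}\simeq f(Nr)$. For finite $\mu$ we take the Bessel functions $\gamma_n=J_n(\mu)$, whose Fourier series is $e^{i\mu\sin\theta}$. By dominated convergence and Parseval's identity the sum then tends to $\sum_nJ_n(\mu){\cal P}_\mu(n)=f(\mu)$.

Summing Eq.~(\ref{ratio}) over $\Delta$ and then letting $X\to\infty$, we find $\|\hat\rho_A^\Gamma\|_1\simeq\sqrt{2\pi Nv/P}\,f(Nr)$. Explicitly, and uniformly in $r$,
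\be
\label{neg}
\EN=\frac12\ln\Big[2\pi N\Big(r+\frac{4pq}{p+q}\Big)\Big]+\ln\big[e^{-Nr}I_0(Nr)\big]+o(1).
\ee
At $r=0$ this is the R\'enyi entropy of order $1/2$ of Ref.~\cite{dellanna}. At fixed $r>0$ it converges to
\be
\lim_{N\to\infty}\EN=\frac12\ln\Big[1+\frac{4pq}{r(p+q)}\Big],
\ee
whatever the distance between the regions. The same function of the block fractions occurs at the critical point of the Lipkin-Meshkov-Glick model, where it follows from a Gaussian state \cite{wichterich}.

\paragraph{Finite regions.}
In the limit considered in Ref.~\cite{dellanna} the mean populations $\mu_1=Np$ and $\mu_2=Nq$ are fixed. We set $\Omega=N$, so that $w_b$ does not depend on $N$ and
\[
W_\Delta=e^{-\mu_1-\mu_2}(\mu_1/\mu_2)^{\Delta/2}I_\Delta(2\sqrt{\mu_1\mu_2}).
\]
With $\mu_A=\mu_1+\mu_2$ and $n=\Delta+b+b'$, Eq.~(\ref{block}) becomes $M_\Delta(b,b')=\sqrt{w_bw_{b'}}\,c_n$, where
\be
c_n=e^{\mu_A}\Big(1-\frac{\mu_A}N\Big)^{N-n}\prod_{j=0}^{n-1}\Big(1-\frac jN\Big)=1-\frac{(n-\mu_A)^2-n}{2N}+O(N^{-2}).
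\ee
For $N\ge2\mu_A$ we have $N|c_n-1|\le C^{n+1}$, with $C$ depending on $\mu_A$. Because $w_b$ decays factorially, dominated convergence justifies the expansion to first order in trace norm, summed over all blocks.

At zeroth order each block is positive and of rank one, along the vector $\sqrt{w_b}$. A unitary rotation of order $1/N$ decouples this vector from its orthogonal complement up to $o(1/N)$. To first order, the negative eigenvalues are therefore those of the correction projected on the complement. Only the term $-\sqrt{w_bw_{b'}}\,bb'/N$ survives the projection. Its nonzero eigenvalue is $-W_\Delta\mathrm{Var}_\Delta(b)/N$, where the variance refers to the distribution $w_b/W_\Delta$.

At fixed $\Delta$ this variance equals the covariance of $a$ and $b$. Using $\sum_baw_b=\mu_1W_{\Delta-1}$, $\sum_bbw_b=\mu_2W_{\Delta+1}$ and $\sum_{\Delta,b}ab\,w_b=\mu_1\mu_2$, we obtain
\be
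\label{negsmall}
\EN=\frac{2\mu_1\mu_2}{N}\Big[1-\sum_{\Delta=-\infty}^{\infty}\frac{W_{\Delta-1}W_{\Delta+1}}{W_\Delta}\Big]+o(1/N).
\ee
The coefficient is strictly positive, being a sum of variances.

At $N=\infty$ the state is the average over $\theta$ of the products of coherent states $|\sqrt{\mu_1}e^{i\theta}\rangle|\sqrt{\mu_2}e^{i\theta}\rangle$. It is thus separable, as observed by Simon \cite{simon}, and not an entangled state with positive partial transpose as suggested in Ref.~\cite{dellanna}.

\subsection{Entanglement cost}

Let $p,q,r>0$ be fixed. We normalize covariance matrices so that the vacuum has the identity. We use the following result of Gao and Adesso (Theorem 1(c) of Ref.~\cite{gao}; see Ref.~\cite{adesso} for two modes). Every bipartite state of finitely many modes, with finite energy and covariance matrix $\Sigma$, has $E_C\ge E_G(\Sigma)$. Here $E_G(\Sigma)$ is the least entanglement entropy of a pure Gaussian state with covariance $\le\Sigma$. Bounded sets of pure covariances are relatively compact, so $E_G$ is lower semicontinuous.

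We also need two elementary facts. First, take a pure Gaussian mode with covariance eigenvalues $\zeta\le1$ and $1/\zeta$, and divide it between two regions with weights $\eta$ and $1-\eta$, the orthogonal mode being empty. The reduced covariance has determinant $(\eta\zeta+1-\eta)(\eta/\zeta+1-\eta)$, so the entanglement entropy is
\be
\label{split}
{\cal S}\Big(\sqrt{1+\eta(1-\eta)(1-\zeta)^2/\zeta}\Big),\qquad {\cal S}(x)=\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2 .
\ee
This decreases with $\zeta$. Second, the single-mode binomial state \cite{stoler}
\be
\label{binom}
|\Phi_\varepsilon\rangle=\sum_{n=0}^N\Big[\binom Nn(1-\varepsilon)^n\varepsilon^{N-n}\Big]^{1/2}|n\rangle
\ee
has a covariance which tends to $\mathrm{diag}(\varepsilon,1/\varepsilon)$ for $N\to\infty$ (see the Appendix).

For the upper bound, place $|\Phi_r\rangle$ in the orbital $\chi_A\xi/\sqrt P$. Its average over the local rotations $e^{i\theta\hat N_A}$ is $\hat\rho_A$, so $E_F$ is at most its entanglement entropy. Gaussian states maximize the entropy at given covariance. Equation~(\ref{split}) with $\zeta=r$ and $\eta=p/P$ therefore gives $\limsup E_F\le{\cal S}(\sqrt{1+pq/r})$.

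For the lower bound, the theorem cannot be used directly, because the phase average hides the entanglement from the covariance matrix. We first fix the phase by local operations and classical communication. The party holding $A_1$ transfers a weight $\varepsilon<p$ of the orbital to an auxiliary mode with a beam splitter. That mode is measured in the basis $\sum_{j=0}^Ne^{ij\theta}|j\rangle/\sqrt{N+1}$, with $\theta$ a multiple of $2\pi/(N+1)$. The remaining system is left in $|\Phi_\varepsilon\rangle$, rotated by the known angle $\theta$, in an orbital with weights $(p-\varepsilon,q,r)/(1-\varepsilon)$. Both parties undo the rotation on their own modes.

After tracing out $B$, the occupied mode of $A$ is divided with $\eta=(p-\varepsilon)/(P-\varepsilon)$ and the orthogonal mode is empty. The covariance converges for $N\to\infty$, and the squeezed quadrature of the occupied mode has limiting variance $1-(P-\varepsilon)=r+\varepsilon$. Consider any pure covariance below this limit. Its block on the empty mode is at most the identity, hence equal to it by the uncertainty relation, and so it factors out. The other block has $\zeta\le r+\varepsilon$. Since $E_C$ cannot increase under our operations, Eq.~(\ref{split}) gives
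\[
\liminf_{N\to\infty}E_C\ge{\cal S}\Big(\sqrt{1+(p-\varepsilon)q/(r+\varepsilon)}\Big).
\]
Letting $\varepsilon\to0$, the two bounds meet:
\be
\label{cost}
\lim_{N\to\infty}E_C=\lim_{N\to\infty}E_F={\cal S}\Big(\sqrt{1+\frac{pq}{r}}\,\Big).
\ee

\section{Conclusions}

We have extended the logarithmic entanglement law of free bosons from the ground state to the canonical ensemble at any finite temperature. The entanglement which can be distilled, the entanglement needed to prepare the state and the negativity agree up to a constant. Temperature replaces the volume of the subsystem by that of a layer of thermal thickness around the cut, and condensation does not affect the leading term.

For two macroscopic regions of a condensate we have found the large-$N$ negativity and entanglement cost. For two finite regions we have found the coefficient of the $1/N$ decay of the negativity. We have not determined the bounded term in Eq.~(\ref{main}), which depends on the measure and may carry a signature of the transition.

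\section{Appendix}

This appendix contains the proofs of the estimates quoted above.

\paragraph{Heat kernel.}
Let $|x|$ be the Euclidean distance from the origin on the torus. For $s\ge\delta/2$ and any fixed $\kappa$,
\be
\label{heat}
K_s(0)\le C\min(L,\sqrt s)^{-d},\qquad K_s(x)\ge c_\kappa\min(L,\sqrt s)^{-d}\quad\text{for }|x|^2\le\kappa s .
\ee
The kernel factorizes, so it suffices to take $d=1$. The Fourier sum gives $K_s(0)\le1/L+C/\sqrt s$. Moreover $K_s(x)=\sum_ne^{-2s}I_{x+nL}(2s)$ is the periodized kernel of the random walk on $\mathbb Z$. At least $\max(1,\sqrt s/L)$ terms have $|n|L\le\sqrt s$. Each of them is at least $c_\kappa/\sqrt s$, by the local central limit theorem for large $s$ and by positivity for bounded $s$. This proves Eq.~(\ref{heat}).

In particular, using Eq.~(\ref{cond}),
\be
\label{R0}
R(0)\le CK(0)\le C\nu .
\ee
The moments of the walk on $\mathbb Z^d$ also give $\sum_xK(x)|x|^4\le C(\beta+\beta^2)\le C\beta^2$.

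\paragraph{Correlations across the cut.}
Let $m_x$ be the number of sites $i\in A$ with $i+x\in B$. Then
\[
m_x=V\sum_k|\tilde\chi_k|^2(1-\cos k\cdot x),\qquad\Lambda=\sum_xK(x)m_x,\qquad\E\,u=\sum_xK(x)G(x)m_x .
\]
We have $1-\cos k\cdot x\le\min(2,|x|^2\epsilon_k)$, and $\min(1,y)\le2(1-e^{-y})$ for $y\ge0$. Comparison with Eq.~(\ref{Lambda}) gives $m_x\le2(2+|x|^2/\beta)\Lambda$. By the bound on the fourth moment, for $\kappa\ge1$ the terms with $|x|^2>\kappa\beta$ contribute at most $C\Lambda/\kappa$ to $\Lambda$. We fix $\kappa$ so that this is at most $\Lambda/2$.

In the canonical ensemble the probability of $n_k\ge l$ is $e^{-l\beta\epsilon_k}Z_{N-l}/Z_N$. Hence
\be
G(x)=\sum_{l=1}^N\frac{Z_{N-l}}{Z_N}\,K_{l\beta}(x)\ge0 .
\ee
For $|x|^2\le\kappa\beta$, Eq.~(\ref{heat}) gives $K_{l\beta}(x)\ge cK_{l\beta}(0)$ for all $l$, so that $G(x)\ge cG(0)=c\nu$. These values of $x$ carry at least half of $\Lambda$, which proves Eq.~(\ref{Eu}).

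For a cube of side $\ell\le L/2$ one has $m_x=\ell^d-\prod_\mu\max(\ell-|x_\mu|,0)$, which is within constant factors of $\ell^{d-1}\min(\ell,|x|)$. Averaging over $K(x)$, with the moment bound from above and Eq.~(\ref{heat}) from below, gives the estimate used in Eq.~(\ref{cube}).

\paragraph{Phase distribution.}
For $N\lambda<1$, Eq.~(\ref{phase}) follows from $D\ge0$. For $N\lambda\ge1$ and $|\theta|\le\pi$ we use
\[
1-\frac{N\lambda\theta^2}2\le\Big(\frac{1+\lambda\cos\theta}{1+\lambda}\Big)^N\le e^{-N\lambda\theta^2/\pi^2}.
\]
The integral of the middle expression is at least $(N\lambda)^{-1/2}$, and its integral against $\theta^2$ is at most $C(N\lambda)^{-3/2}$. The normalized distribution has therefore variance at most $C/(N\lambda)$, and differential entropy at most $\frac12\ln[2\pi eC/(N\lambda)]$. Its relative entropy to the uniform distribution is $\ln2\pi$ minus this entropy, which gives Eq.~(\ref{phase}).

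\paragraph{Logarithm of a quadratic form.}
Write the momentum components of $\alpha$ as $\sqrt{y_k}\,z_k$ with $|z_k|=1$. Under $Q_N$ the $z_k$ are independent uniform phases, independent of $y$. The density of $y$ is proportional to $e^{-\sum_ky_k}(\sum_ke^{-\beta\epsilon_k}y_k)^N$, which is log-concave. We prove that every Hermitian form $X(\alpha)$ with $\E X\ne0$ satisfies
\be
\label{negmom}
\E|X|^{-1/6}\le C\,|\E X|^{-1/6}
\ee
with an absolute constant. Equation~(\ref{Elog}) then follows from Jensen's inequality with $X=\mathrm{Re}\,u$. The proof has four steps.

(i) For $w=\sum_ka_kz_k$ we have $\E|w|^{-1/3}\le C|a|^{-1/3}$, a Khinchin inequality of the kind studied in Ref.~\cite{gorin}. To see it, write $|w|^{-1/3}$ as a positive superposition of Gaussians and use the characteristic function of $w$. This gives
\[
\E|w|^{-1/3}\le C\int_0^\infty ds\,s^{-2/3}\prod_k\big|J_0(|a_k|s)\big|\le C\int_0^\infty ds\,s^{-2/3}\big(1+c|a|^2s^2\big)^{-1/4}=C'|a|^{-1/3}.
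\]
We used $|J_0(s)|\le(1+cs^2)^{-1/4}$. This holds for small enough $c$ because $J_0(s)=1-s^2/4+O(s^4)$, $|J_0(s)|<1$ for $s>0$, and $J_0(s)=O(s^{-1/2})$.

Now let $z$ and $z'$ be independent vectors of phases, $M$ a matrix, and $\psi$ an independent standard complex Gaussian vector. Applying the inequality twice,
\be
\label{bilinear}
\E|z^\dagger Mz'|^{-1/3}\le C\,\E|Mz'|^{-1/3}=C'\,\E|\psi^\dagger Mz'|^{-1/3}\le C''\,\E|M^\dagger\psi|^{-1/3}\le C'''\|M\|_2^{-1/3}.
\ee
The last step follows from the singular value decomposition and the convexity of $t^{-1/6}$.

(ii) Let $Y$ be a real random variable with mean $m\ne0$ and variance at most $s^2$. Let $Y'\ge|Y|$ satisfy $\E(Y')^{-1/3}\le Cs^{-1/3}$. Separating the event $|Y|<|m|/2$, and using the Cauchy-Schwarz and Chebyshev inequalities, we get
\be
\label{mean}
\E(Y')^{-1/6}\le(|m|/2)^{-1/6}+C\min(1,2s/|m|)\,s^{-1/6}\le C|m|^{-1/6}.
\ee

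(iii) At fixed $y$ write $X=\sum_{kk'}M_{kk'}z_k^*z_{k'}$. Its mean is $\bar X=\sum_kM_{kk}$ and its variance is $s^2=\sum_{k\ne k'}|M_{kk'}|^2$. We claim that
\be
\label{condy}
\E_z|X|^{-1/6}\le C|\bar X|^{-1/6}.
\ee
This is trivial if $s=0$. Otherwise split the momenta into two sets $I$ and $J$ with $\sum_{k\in I,k'\in J}|M_{kk'}|^2\ge s^2/4$. Such a splitting exists because a random one gives $s^2/4$ on average. Then $X=Y+2\,\mathrm{Re}\,w$, where $w=\sum_{k\in I,k'\in J}M_{kk'}z_k^*z_{k'}$, and $Y$ has mean $\bar X$ and variance at most $s^2$.

A common rotation of the phases in $I$ preserves their distribution, leaves $Y$ unchanged and rotates $w$. Moreover
\[
\int\frac{d\varphi}{2\pi}\,\big|Y+2|w|\cos\varphi\big|^{-1/6}\le C\max(|Y|,|w|)^{-1/6}.
\]
This is immediate for $|Y|\ge4|w|$, and otherwise follows from the boundedness of $\int d\varphi\,|t+\cos\varphi|^{-1/6}$ in $t$. By Eq.~(\ref{bilinear}), $Y'=\max(|Y|,|w|)$ satisfies the assumption of step (ii). This proves Eq.~(\ref{condy}).

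(iv) The mean $\bar X$ is a linear function of $y$, so it has a log-concave density on the line. Such a density is bounded by the inverse of its standard deviation $s$ \cite{lovasz}, which gives $\E|\bar X|^{-1/3}\le4s^{-1/3}$. Averaging Eq.~(\ref{condy}) over $y$ and applying step (ii) with $Y=\bar X$ and $Y'=|\bar X|$, we obtain Eq.~(\ref{negmom}).

\paragraph{Particle number fluctuations.}
The left-hand side of Eq.~(\ref{skew}) is twice the Wigner-Yanase skew information of $\hat N_A$. In the basis of momentum occupation numbers, with $\omega=\epsilon_{k'}-\epsilon_k$, it equals
\[
\sum_{k\ne k'}|\tilde\chi_{k'-k}|^2\,\langle\hat n_k(\hat n_{k'}+1)\rangle\,\big(1-e^{-\beta\omega/2}\big)^2 .
\]
Moving one particle from $k$ to $k'$ shows that $\langle\hat n_{k'}(\hat n_k+1)\rangle=e^{-\beta\omega}\langle\hat n_k(\hat n_{k'}+1)\rangle$. With $\bar n_k=\langle\hat n_k\rangle$, this means $\bar n_k-\bar n_{k'}=(1-e^{-\beta\omega})\langle\hat n_k(\hat n_{k'}+1)\rangle$. After relabeling the momenta,
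\be
\big\|[\hat N_A,\hat\rho^{1/2}]\big\|_2^2=\sum_k|\tilde\chi_k|^2\sum_{k'}(\bar n_{k'}-\bar n_{k'+k})\tanh\frac{\beta(\epsilon_{k'+k}-\epsilon_{k'})}{4}.
\ee
The inner sum is at most $2N$. Since all its terms are non-negative and $|\tanh y|\le|y|$, it is also at most
\[
\frac\beta4\sum_{k'}\bar n_{k'}\,(\epsilon_{k'+k}+\epsilon_{k'-k}-2\epsilon_{k'})=\beta\sum_{k'}\bar n_{k'}\sum_\mu\cos k'_\mu\,(1-\cos k_\mu)\le\frac{\beta N\epsilon_k}2 .
\]
It is therefore bounded by $2N\min(1,\beta\epsilon_k)\le4N(1-e^{-\beta\epsilon_k})$. With Eq.~(\ref{Lambda}) this gives Eq.~(\ref{skew}).

\paragraph{Occupation of the second orbital.}
The density $Q_{N-3}$ is a mixture over occupation numbers $n_k$ with $\sum_kn_k=N-3$. Given these numbers, $\phi=\sum_k\sqrt{y_k}\,z_ke_k$, where the $e_k$ are normalized plane waves, the $z_k$ are independent uniform phases, and $y_k$ has density $e^{-y}y^{n_k}/n_k!$. In particular $(\E y_k^3)^{1/3}\le n_k+2$.

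For uniform phases, $\E|\sum_ka_kz_k|^6\le6|a|^6$. We apply this to each component of $T\phi$, and use Minkowski's inequality for the sums over sites and momenta. The result is
\be
\big(\E|T\phi|^6\big)^{1/3}\le2\sum_k(n_k+2)\,|Te_k|^2 .
\ee
The entries of $T$ lie between $0$ and $R(0)$ and its row sums are at most one. The sum of all its entries is Eq.~(\ref{Lambda}) at $\beta/2$, which is at most $\Lambda$. Hence
\[
|Te_k|^2\le|Te_0|^2\le\Lambda/V,\qquad\sum_k|Te_k|^2=\|T\|_2^2\le R(0)\Lambda .
\]
By Eq.~(\ref{R0}), $(\E|T\phi|^6)^{1/3}\le2[\nu+2R(0)]\Lambda\le C\nu\Lambda$ for every choice of the $n_k$. This proves Eq.~(\ref{six}).

\paragraph{Binomial state.}
Let $\hat a$ be the annihilation operator of the mode in Eq.~(\ref{binom}) and $\kappa^2=(1-\varepsilon)/\varepsilon$. The variable $j=N-n$ is binomial with mean $N\varepsilon$. The ratio of consecutive amplitudes gives
\[
\langle\hat a\rangle=\kappa\,\E\sqrt j,\qquad\langle\hat a^\dagger\hat a\rangle=\kappa^2\,\E j,\qquad\langle\hat a^2\rangle=\kappa^2\,\E\sqrt{j(j-1)} .
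\]
For $N\to\infty$, bounded convergence gives $\E[j-\sqrt{j(j-1)}]\to1/2$. The central limit theorem gives $\mathrm{Var}\sqrt j\to(1-\varepsilon)/4$, with uniform integrability following from $|\sqrt j-\sqrt{N\varepsilon}|\le|j-N\varepsilon|/\sqrt{N\varepsilon}$. The amplitudes are real, so the covariance is diagonal. Its entries are
\[
1+2\langle\hat a^\dagger\hat a\rangle+2\langle\hat a^2\rangle-4\langle\hat a\rangle^2\to1-\kappa^2\varepsilon=\varepsilon,\qquad
1+2\langle\hat a^\dagger\hat a\rangle-2\langle\hat a^2\rangle\to1+\kappa^2=\frac1\varepsilon .
\]

\begin{thebibliography}{99}
\bibitem{klich} I. Klich, G. Refael, and A. Silva, Phys. Rev. A {\bf 74}, 032306 (2006).
\bibitem{ding} W. Ding and K. Yang, Phys. Rev. A {\bf 80}, 012329 (2009).
\bibitem{dellanna} L. Dell'Anna, \emph{Entanglement properties and ground-state statistics of free bosons}, arXiv preprint (May 2021).
\bibitem{simon} C. Simon, \emph{Natural entanglement in Bose-Einstein condensates}, arXiv:quant-ph/0110114.
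\bibitem{castro} O. A. Castro-Alvaredo, C. De Fazio, B. Doyon, and I. M. Sz\'ecs\'enyi, \emph{Entanglement content of quantum particle excitations II. Disconnected regions and logarithmic negativity}, arXiv:1904.01035.
\bibitem{heaney} L. Heaney, J. Anders, D. Kaszlikowski, and V. Vedral, arXiv:quant-ph/0702067; L. Heaney, arXiv:0711.0942.
\bibitem{garratt} S. J. Garratt and M. McGinley, \emph{Entanglement and private information in many-body thermal states}, arXiv:2502.13218.
\bibitem{negari} A.-R. Negari, L. A. Lessa, and S. Sahu, \emph{Symmetry enforces entanglement at high temperatures}, arXiv:2508.20166.
\bibitem{ma} Z. Ma, C. Han, Y. Meir, and E. Sela, \emph{Symmetric inseparability and number entanglement in charge conserving mixed states}, arXiv:2110.09388.
\bibitem{mohar} A. Moharramipour, L. A. Lessa, C. Wang, T. H. Hsieh, and S. Sahu, \emph{Symmetry enforced entanglement in maximally mixed states}, arXiv:2406.08542.
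\bibitem{zeng} S. Zeng, \emph{Thermal activation of divergent distillable entanglement under non-Abelian strong symmetry}, arXiv:2607.12710.
\bibitem{mo} S. Mo, E. Altman, and S. J. Garratt, \emph{Thermal entanglement transitions from strong SU(2) symmetry}, arXiv:2610.00826.
\bibitem{horodecki} R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki, Rev. Mod. Phys. {\bf 81}, 865 (2009).
\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{devetak} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
\bibitem{ferrara} M. Christandl and R. Ferrara, Phys. Rev. Lett. {\bf 119}, 220506 (2017).
\bibitem{wichterich} H. Wichterich, J. Vidal, and S. Bose, \emph{Universality of the negativity in the Lipkin-Meshkov-Glick model}, arXiv:0910.1011.
\bibitem{gao} Y. Gao and G. Adesso, \emph{Entanglement cost and classical capacity of multimode Gaussian states and channels}, arXiv:2611.22915.
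\bibitem{adesso} G. Adesso, \emph{Optimality of Gaussian entanglement of formation}, arXiv:2608.01909.
\bibitem{stoler} D. Stoler, B. E. A. Saleh, and M. C. Teich, Opt. Acta {\bf 32}, 345 (1985).
\bibitem{gorin} E. A. Gorin and S. Yu. Favorov, \emph{Generalizations of Khinchin's inequality}, Theory Probab. Appl. {\bf 35}, 766 (1990).
\bibitem{lovasz} L. Lov\'asz and S. Vempala, Random Struct. Algorithms {\bf 30}, 307 (2007).
\end{thebibliography}

\end{document}
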